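\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rev}{\textsc{Rev}}
\newcommand{\srev}{\textsc{SRev}}
\newcommand{\brev}{\textsc{BRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vT}{\boldsymbol{t}}
\newcommand{\vZ}{\boldsymbol{z}}
\newcommand{\ratio}{\mathcal{R}}
\newcommand{\result}[2]{\begin{quote}\textbf{Result #1:} #2\end{quote}}

\title{Tight Bounds on Simple Mechanisms for Dependent Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to one buyer whose type is drawn from a Markov Random Field (MRF) of maximum weighted degree $\Delta$. How far can the better of selling separately and selling the grand bundle fall below the optimal revenue? Cai and Oikonomou showed that the worst-case ratio for an additive buyer lies between $\Omega(\Delta^{1/7})$ and $e^{O(\Delta)}$. Livanos, Patton and Singla improved the upper bound to $O(\Delta)$, even for a subadditive buyer.

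We determine the ratio up to an additive constant. For additive, XOS and subadditive buyers it lies between $4\Delta-\ln 4$ and $4\Delta+33$. For a unit-demand buyer it is $4\Delta\pm O(\log\Delta)$. We also determine how it depends on the number of items. For an additive or unit-demand buyer it is $\Theta\big((1+\Delta)^{(n-1)/(n+1)}\big)$, with constants independent of both $n$ and $\Delta$. For an XOS or subadditive buyer and fixed $n$, the exponent is $1-2^{1-n}$. The lower bounds for given $n$ hold even when the MRF is a Potts model on a path. Our upper bounds rest on a coupling of the MRF with independent partial types and on a volume argument for menus.
\end{abstract}

\section{Introduction}\label{sec:intro}

Revenue-optimal mechanisms for several items can be very complicated, even with one buyer. When the items are independent, little is lost by avoiding them: the better of \emph{selling separately} and \emph{selling the grand bundle} earns a constant fraction of the optimum~\cite{CHK07,BILW14,RW15,CZ17}. When the items are arbitrarily dependent, no such guarantee survives~\cite{BCKW15,HN19}.

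Cai and Oikonomou~\cite{CO21} proposed to interpolate between these extremes with \emph{Markov Random Fields (MRFs)}. They measure dependence by the \emph{maximum weighted degree} $\Delta$ (Definition~\ref{def:MRF}), which is $0$ for independent items. For an additive or unit-demand buyer they proved an $e^{O(\Delta)}$-approximation, and for an XOS buyer a bound that also involves the spectral gap of the Glauber dynamics. They gave a lower bound of $\Omega(\Delta^{1/7})$ and asked for the true dependence on $\Delta$. Livanos, Patton and Singla~\cite{LPS24} removed the spectral gap and reduced the upper bound to $O(\Delta)$ for all subadditive buyers, which left a polynomial gap. \textbf{This paper closes the gap, identifies the leading constant, and finds the exponent for every number of items.}

\subsection{Main Results and Techniques}

Write $\rev$ for the optimal revenue, and $\srev$ and $\brev$ for the revenues of the two simple mechanisms. For a class of valuations, let $\ratio(n,\Delta)$ be the supremum of $\rev/\max\{\srev,\brev\}$ over instances with $n$ items and maximum weighted degree at most $\Delta$. Let $\ratio(\Delta)=\sup_n\ratio(n,\Delta)$.

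\result{I}{For an additive, XOS or subadditive buyer and every $\Delta\ge0$,
\[4\Delta-\ln4\ \le\ \ratio(\Delta)\ \le\ 4\Delta+33 .\]
For a unit-demand buyer the same upper bound holds, and $\ratio(\Delta)\ge4\Delta-O(\log\Delta)$ as $\Delta\to\infty$.}

The formal statements are Theorems~\ref{thm:main}, \ref{thm:LBadd} and~\ref{thm:LBud}. The upper bound charges the seller's loss to the \emph{range} of the buyer's value. Bundling loses one unit in the ratio for each factor $e$ in the range, and we show that the relevant range is only $O(e^{4\Delta})$. Beyond it, essentially one item carries all the value, and posted prices suffice. Constant factors lost in estimating the range therefore affect only the additive term.

To estimate the range, we place the MRF between one copy and $\lceil e^{4\Delta}\rceil$ copies of a product distribution (Lemma~\ref{lem:sandwich}). This alone would leave an extra $\ln\Delta$ in the ratio. We remove it by showing that instances with a longer range must have a correspondingly large share of welfare concentrated on single items (Lemma~\ref{lem:compensate}). The lower bounds come from mixtures of product distributions, which have small weighted degree however many items there are (Lemma~\ref{lem:mixture}).

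\paragraph{The Number of Items.} The lower bound in~\cite{CO21} uses two items. It turns out that a linear gap cannot be obtained with any fixed number of items.

\result{II}{For an additive or unit-demand buyer, $\ratio(n,\Delta)=\Theta\big((1+\Delta)^{\frac{n-1}{n+1}}\big)$ for all $n\ge1$ and $\Delta\ge0$. The implied constants are absolute.}

\result{III}{For an XOS or subadditive buyer, $\ratio(n,\Delta)=\Theta_n\big((1+\Delta)^{1-2^{1-n}}\big)$. Only the constant in the lower bound depends on $n$.}

See Theorems~\ref{thm:few} and~\ref{thm:LBpath}. For two items the answer is $\Theta(\Delta^{1/3})$ for an additive buyer and $\Theta(\Delta^{1/2})$ for an XOS buyer. In Result II, linear growth sets in once $n$ is of order $\log\Delta$. Both exponents equal $\frac{d-1}{d+1}$, where $d$ is the dimension of the space of valuations. The reason is geometric: each new price scale in a menu requires a lottery outside the convex hull of the cheaper ones, and volume limits how often this can happen. Table~\ref{tab} compares our results with earlier ones.

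\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
Buyer & Upper bound of~\cite{LPS24} & $\ratio(\Delta)$, this paper & $\ratio(n,\Delta)$, this paper\\
\midrule
Additive & $114\Delta+82$ & $4\Delta\pm O(1)$ & $\Theta\big((1+\Delta)^{(n-1)/(n+1)}\big)$\\
Unit-demand & $44\Delta+14$ & $4\Delta\pm O(\log\Delta)$ & $\Theta\big((1+\Delta)^{(n-1)/(n+1)}\big)$\\
XOS, subadditive & $348\Delta+120$ & $4\Delta\pm O(1)$ & $\Theta_n\big((1+\Delta)^{1-2^{1-n}}\big)$\\
\bottomrule
\end{tabular}
\caption{Approximation ratio of $\max\{\srev,\brev\}$. The best previous lower bound was $\Omega(\Delta^{1/7})$~\cite{CO21}.}\label{tab}
\end{table}

Two finer questions remain open. We do not know whether the logarithmic term for a unit-demand buyer is necessary. Also, the instances attaining the constant $4$ use large hyperedges; for pairwise MRFs we prove $\Theta(\Delta)$ but do not determine the constant. We have not optimized the additive term $33$, and for $\Delta$ near $0$ earlier bounds for additive and unit-demand buyers are smaller.

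\subsection{Related Work}

\paragraph{Simple vs.\ Optimal Auctions.} The closest work is~\cite{CO21,LPS24}. The price-halving step in Lemma~\ref{lem:benchmark} is the approximate marginal mechanism argument of~\cite{LPS24}, which builds on~\cite{RW15}. The idea that bundling loses the logarithm of an $e^{O(\Delta)}$ range is also from~\cite{LPS24}. Our lower bounds build on the nearly disjoint lotteries of Briest et al.~\cite{BCKW15} and on the layered sequences of Hart and Nisan~\cite{HN19}. The passage from a mechanism to such a sequence in Section~\ref{sec:few} is due to Psomas, Schvartzman and Weinberg~\cite{PSW22}. We add a sharp bound on these sequences, in the spirit of classical cap arguments for convex bodies~\cite{Dud74,BI75}.

\paragraph{MRFs and Dependent Random Variables.} Brustle, Cai and Daskalakis~\cite{BCD20} introduced MRFs to multi-item auctions to study sample complexity. Gao et al.~\cite{GGPS25} obtain $O(\Delta)$-competitive online algorithms for MRF inputs, in part by reductions to models with independent sampling. The first-passage argument in Lemma~\ref{lem:tail} adapts the proof of Hoffmann-J{\o}rgensen's inequality~\cite{HJ74}.

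\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.} The buyer's type is $\vT=(t_1,\dots,t_n)\sim D$, where $t_i$ lies in a finite set $T_i$. Her value for $S\subseteq[n]$ is $v(\vT,S)$, and $v(\vT,\emptyset)=0$.

\begin{definition}[Valuation Classes]
A valuation is \textbf{subadditive} if $v(\vT,S)$ depends only on $(t_i)_{i\in S}$, is monotone in $S$, and satisfies $v(\vT,S\cup S')\le v(\vT,S)+v(\vT,S')$. The special cases we consider, all with nonnegative entries, are \textbf{additive}, $v(\vT,S)=\sum_{i\in S}t_i$; \textbf{unit-demand}, $v(\vT,S)=\max_{i\in S}t_i$; and \textbf{XOS}, where $t_i=(t_i^{(c)})_c$ is a vector and $v(\vT,S)=\max_c\sum_{i\in S}t_i^{(c)}$.
\end{definition}

We use three statistics of the type:
\[
X=v(\vT,[n]),\qquad V_i=v(\vT,\{i\}),\qquad Y=\min_{i\in[n]}v(\vT,[n]\setminus\{i\}).
\]

\paragraph{Mechanism.} A mechanism is a menu of priced lotteries over sets of items, including the empty set at price $0$. The buyer chooses an option of highest expected utility and pays $p(\vT)\le X$. The supremum of $\E[p(\vT)]$ over mechanisms is $\rev$. The best revenue from posting a price on each item is $\srev$. The best revenue from one price on $[n]$ is $\brev$, which we abbreviate to $B$ and assume positive. By definition,
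\begin{equation}\label{eq:ER}
\Pr[X\ge a]\le B/a\quad(a>0),\qquad\text{so}\qquad \E\min\{X,\tau\}\le B\big(1+\ln(\tau/B)\big)\quad(\tau\ge B).
\end{equation}
We use Myerson's theorem~\cite{Mye81} in this form: for one item and any distribution of its value, no menu earns more than the best posted price.

\subsection{Markov Random Fields}

\begin{definition}[\cite{CO21}]\label{def:MRF}
An MRF on a hypergraph $([n],E)$ with real potentials $\psi_i$ and $\psi_e$ gives $\vT$ probability proportional to $\exp\big(\sum_i\psi_i(t_i)+\sum_{e\in E}\psi_e(\vT_e)\big)$. Its \textbf{maximum weighted degree} is $\max_i\max_{\vT}\big|\sum_{e\ni i}\psi_e(\vT_e)\big|$.
\end{definition}

In Sections~\ref{sec:tools}--\ref{sec:few}, $v$ is subadditive and $D$ is an MRF of maximum weighted degree at most $\Delta$. We set $K=e^{4\Delta}$ and $k=\lceil K\rceil\le2K$.

\section{Markov Random Fields: Basic Properties and Tools}\label{sec:tools}

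The upper bounds use only the following property of an MRF.

\begin{lemma}[cf.\ Lemma 1 of~\cite{CO21}]\label{lem:cond}
Let $\mu_i(x)=e^{-2\Delta}e^{\psi_i(x)}/\sum_{x'\in T_i}e^{\psi_i(x')}$. Conditioned on any values of any set of other coordinates, the probability that $t_i=x$ lies in $[\mu_i(x),K\mu_i(x)]$.
\end{lemma}
\begin{proof}
Given $\vT_{-i}$, the weight of $x$ is $e^{\psi_i(x)}$ times a factor in $[e^{-\Delta},e^{\Delta}]$. Normalizing gives the claim in this case, and averaging gives it for smaller sets of coordinates.
\end{proof}

The next lemma supplies MRFs for the lower bounds.

\begin{lemma}\label{lem:mixture}
Let $n\ge3$ and let $w_i:T_i\to(0,\infty)$. Consider a finite mixture of product distributions in which the $i$-th marginal of component $j$ is proportional to $w_i\,g_{j,i}$, where $g_{j,i}>0$ and $\max g_{j,i}\le e^{2\Delta}\min g_{j,i}$. The mixture is an MRF of maximum weighted degree at most $\Delta$.
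\end{lemma}
\begin{proof}
The probability of $\vT$ is $e^{\Psi(\vT)}\prod_iw_i(t_i)$, where $e^{\Psi(\vT)}=\sum_jc_j\prod_ig_{j,i}(t_i)$ for constants $c_j\ge0$. Changing one coordinate changes $\Psi$ by at most $2\Delta$. Let $\varphi_i(\vT_{-i})$ be the midpoint of the largest and smallest values of $\Psi(\cdot,\vT_{-i})$. Take $\psi_i=\ln w_i$, $\psi_{[n]\setminus\{i\}}=\varphi_i$ and $\psi_{[n]}=\Psi-\sum_i\varphi_i$. The hyperedge potentials sum to $\Psi$, and those containing $i$ sum to $\Psi-\varphi_i\in[-\Delta,\Delta]$.
\end{proof}

\paragraph{Independent Partial Types.} A \emph{partial type} is a type in which some coordinates may be blank. Its value is the value of its set of non-blank items, which is well defined because $v(\vT,S)$ depends only on the coordinates in $S$. Let $\vZ$ have independent coordinates, with $z_i=x$ with probability $\mu_i(x)$ and $z_i$ blank otherwise. Let $Z$ be the value of $\vZ$.

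\begin{lemma}\label{lem:sandwich}
For every $a>0$:
\begin{enumerate}
\item[(a)] $\Pr[Z\ge a]\le\Pr[X\ge a]\le B/a$.
\item[(b)] For $J=\{i+1,\dots,n\}$ and any $t_1,\dots,t_i$, \ $\Pr[v(\vT,J)\ge a\mid t_1,\dots,t_i]\le\frac{4k}{a}\,\E\min\{Z,a\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we generate $\vT$ one coordinate at a time. Let $\nu$ denote the law of the next coordinate $t_j$ given the earlier ones, so $\mu_j\le\nu\le K\mu_j$.

(a) Put $t_j=z_j$ if $z_j$ is not blank. Otherwise draw $t_j$ from the measure $\nu-\mu_j$, normalized. Then $\vT\sim D$, and $Z\le X$ by monotonicity.

(b) Take independent copies $\vZ^1,\dots,\vZ^k$ of $\vZ$, with values $Z_1,\dots,Z_k$. To generate $t_j$ for $j\in J$, examine $z_j^1,\dots,z_j^k$ in turn, and accept a non-blank entry $x$ with probability $\nu(x)/(K\mu_j(x))$. If some entry is accepted, let $t_j$ be the first such entry and call $j$ \emph{covered}. Otherwise draw $t_j$ from $\nu$.

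Each trial accepts the value $x$ with probability $\nu(x)/K$. So, given the whole past, $t_j$ has law $\nu$, and independently of $t_j$ the index $j$ is covered with probability $1-(1-1/K)^k>1/2$. Hence $\vT$ has the correct conditional law, and the covered set is independent of $\vT$. By discarding covered indices at random, we obtain a uniformly random set $C\subseteq J$ that is independent of $\vT$ and consists of covered indices.

Splitting $C$ according to the copy that supplied each coordinate gives $v(\vT,C)\le\sum_\ell Z_\ell$. Given $\vT$, the sets $C$ and $J\setminus C$ have the same law, and their values sum to at least $v(\vT,J)$. Therefore
\[
\Pr[v(\vT,J)\ge a\mid t_1,\dots,t_i]\le2\Pr\Big[\sum_\ell Z_\ell\ge \frac a2\Big]=2\Pr\Big[\sum_\ell\min\{Z_\ell,a\}\ge \frac a2\Big],
\]
and Markov's inequality finishes the proof.
\end{proof}

Although $X$ may have a tail of order $1/a$, removing one item leaves a much lighter tail.

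\begin{lemma}\label{lem:tail}
For every $\tau>0$, \ $\E(Y-\tau)^+\le\frac{16kB}{\tau}\big(\E\min\{Z,\tau\}+B\big)$.
\end{lemma}
\begin{proof}
Suppose $Y\ge y>0$, and let $i$ be the first index with $v(\vT,[i])\ge y/2$. Then
\[
y\le v(\vT,[n]\setminus\{i\})\le v(\vT,[i-1])+v(\vT,\{i+1,\dots,n\}),
\]
so the last term is at least $y/2$. The event that $i$ is the first such index depends only on $t_1,\dots,t_i$. These events are disjoint, with union $\{X\ge y/2\}$. By Lemma~\ref{lem:sandwich}(b),
\[
\Pr[Y\ge y]\le\frac{2B}{y}\cdot\frac{8k}{y}\,\E\min\{Z,y\}.
\]
For $y\ge\tau$, Lemma~\ref{lem:sandwich}(a) gives $\E\min\{Z,y\}\le\E\min\{Z,\tau\}+B\ln(y/\tau)$. Integrate over $y\ge\tau$, using $\int_\tau^\infty y^{-2}\,dy=\int_\tau^\infty y^{-2}\ln(y/\tau)\,dy=1/\tau$.
\end{proof}

\section{Simple Mechanisms for a Subadditive Buyer under MRF}\label{sec:main}

\subsection{Benchmark of the Optimal Revenue}

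We first show that posted prices account for the revenue from any set of types on which $Y$ is small. No assumption on the dependence is needed.

\begin{lemma}\label{lem:benchmark}
For every mechanism and every set $H$ of types,
\[\E[p(\vT)\ind_H]\le6\,\E[Y\ind_H]+4\,\srev .\]
\end{lemma}
\begin{proof}
Partition $H$ into sets $H_i$ according to the smallest index attaining the minimum in $Y$. We may assume that the menu is finite. Fix $i$. For an option $o$, let $p_o$ be its price and $q_o$ the probability that it allocates item $i$. Consider the single-item menu $\{(q_o,p_o/2)\}_o$, and let $\tilde p_i(V)$ be the payment in it of a buyer with value $V$.

Let $\vT\in H_i$ choose $o$ in the original menu, and let the value $V_i$ choose $o'$ in the single-item menu. The type $\vT$ values $o$ at most $q_oV_i+Y$ and values $o'$ at least $q_{o'}V_i$. Thus
\[
q_oV_i+Y-p_o\ge q_{o'}V_i-p_{o'},\qquad q_{o'}V_i-p_{o'}/2\ge q_oV_i-p_o/2 .
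\]
Adding these gives $p(\vT)\le2Y+2\tilde p_i(V_i)$. Myerson's theorem, applied conditionally on $H_i$, gives a price $r_i>0$ with $\E[\tilde p_i(V_i)\ind_{H_i}]\le r_i\Pr[H_i,\ V_i\ge r_i]$.

Now post the price $r_i/2$ on each item $i$. Consider $\vT\in H_i$ with $V_i\ge r_i$. If $Y<r_i/2$, the set $\{i\}$ gives strictly more utility than any set without $i$, so the buyer pays at least $r_i/2$. Otherwise $r_i\le2Y$. Hence
\[
\sum_ir_i\Pr[H_i,\ V_i\ge r_i]\le2\,\srev+2\,\E[Y\ind_H].
\]
Combining the three bounds proves the lemma.
\end{proof}

The proof also works if the buyer may purchase at most one item, which is the form of $\srev$ used for XOS buyers in~\cite{CO21}.

\subsection{Approximating the Benchmark}

Let $G=\{Y\le2B\}$. On this event one item carries all but $2B$ of the value. For $\tau>0$ define
\[
W=\E\big[\min\{X,\tau\}\,\ind_G\big].
\]
By Lemma~\ref{lem:benchmark}, we do not need to charge this part of the welfare to $\brev$. The next lemma shows that $W$ is large whenever the bound in Lemma~\ref{lem:tail} is weak.

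\begin{lemma}\label{lem:compensate}
$\E\min\{Z,\tau\}\le6B+2W$.
\end{lemma}
\begin{proof}
Let $\hat M$ be the largest value of a single item in $\vZ$. Let $\hat Y$ be the smallest value obtainable by blanking one coordinate of $\vZ$. By subadditivity, $Z\le\hat Y+\hat M$.

Apply the first-passage argument of Lemma~\ref{lem:tail} to $\vZ$. Its coordinates are independent, so $\Pr[\hat Y\ge y]\le\Pr[Z\ge y/2]^2\le4B^2/y^2$. Integrating $\min\{1,4B^2/y^2\}$ gives $\E\hat Y\le4B$.

For $x>2B$, consider the events $E_i=\{V_i\ge x,\ v(\vT,[n]\setminus\{i\})\le2B\}$. They are disjoint and contained in $G\cap\{X\ge x\}$. The second condition in $E_i$ depends only on $\vT_{-i}$ and has probability at least $1/2$ by~\eqref{eq:ER}. By Lemma~\ref{lem:cond}, $\Pr[E_i]\ge\frac12\mu_i(\{t_i:V_i\ge x\})$. A union bound now yields
\[
\Pr[\hat M\ge x]\le\sum_i\mu_i(\{t_i:V_i\ge x\})\le2\Pr[G,\ X\ge x].
\]
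Integrating over $x\le\tau$ gives $\E\min\{\hat M,\tau\}\le2B+2W$.
\end{proof}

\begin{theorem}\label{thm:main}
If the buyer is subadditive and her type is drawn from an MRF of maximum weighted degree at most $\Delta$, then
\[\rev\le(4\Delta+29)\cdot\brev+4\cdot\srev .\]
\end{theorem}
\begin{proof}
Take $\tau=192kB$ and $H=G\cup\{X>\tau\}$. Lemmas~\ref{lem:tail} and~\ref{lem:compensate} give $\E(Y-\tau)^+\le(7B+2W)/12$. Pointwise,
\[Y\ind_H\le2B+\tau\ind_{X>\tau}+(Y-\tau)^+ .\]
So $\E[Y\ind_H]\le3B+(7B+2W)/12$, and by Lemma~\ref{lem:benchmark} every mechanism satisfies
\[
\E[p(\vT)\ind_H]\le21.5\,B+W+4\,\srev .
\]
Outside $H$ we have $p(\vT)\le X\le\tau$, and $G$ fails. By~\eqref{eq:ER},
\[
\E[p(\vT)\ind_{H^c}]\le\E\min\{X,\tau\}-W\le B\big(1+\ln(192k)\big)-W .
\]
The terms $W$ cancel in the sum, and $\ln(192k)\le4\Delta+\ln384<4\Delta+6$.
\end{proof}

\section{Simple Mechanisms for a Given Number of Items}\label{sec:few}

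With few items, a menu cannot extract most of the welfare at every scale. The following lemma quantifies this. Its proof is in Appendix~\ref{app:caps}.

\begin{lemma}\label{lem:caps}
For $\ell\in[L]$, let $q_\ell\in\R^d$, $y_\ell\in\R_{\ge0}^d$ and $\delta_\ell\in(0,1]$ satisfy $\|q_\ell\|_1\le d$, $\|y_\ell\|_1=1$, and $y_\ell\cdot(q_\ell-q_j)\ge\delta_\ell$ for all $j<\ell$. Then $\sum_\ell\delta_\ell\le8100\,L^{\frac{d-1}{d+1}}$.
\end{lemma}

\begin{theorem}\label{thm:few}
Let $d=n$ for an additive or unit-demand buyer, and $d=2^n-1$ for a subadditive buyer. There is an absolute constant $C$ such that, for every MRF of maximum weighted degree at most $\Delta$,
\[\rev\le C(1+\Delta)^{\frac{d-1}{d+1}}\cdot\brev+4\cdot\srev .\]
\end{theorem}
\begin{proof}
Fix a mechanism. We first write the value of each lottery as $x(\vT)\cdot q$, where $x(\vT)\in\R^d_{\ge0}$, $\|x(\vT)\|_1\le X$, and the vector $q$ depends only on the lottery and has $\|q\|_1\le d$.
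\begin{itemize}
\item For an additive buyer, take $x(\vT)=\vT$ and let $q$ list the allocation probabilities.
\item For a unit-demand buyer, replace each set allocated to a type by that type's favorite item in the set. This keeps her utility and does not make any misreport more attractive. Take $x(\vT)=\vT/n$, and let $q$ be $n$ times the allocation probabilities.
\item In general, take $x(\vT)=(v(\vT,S)/d)_{S\ne\emptyset}$, and let $q$ be $d$ times the probabilities of the nonempty sets.
\end{itemize}

Let $\tau=256k^2B$. By Lemma~\ref{lem:sandwich}(a), \eqref{eq:ER} and Lemma~\ref{lem:tail},
\[\E(Y-\tau)^+\le\frac{2+2\ln(16k)}{16k}\,B\le B .\]
Hence $\E[Y\ind_{X>\tau}]\le2B$. By Lemma~\ref{lem:benchmark}, the types with $X>\tau$ contribute at most $12B+4\,\srev$.

Every other type pays at most $2^LB$, where $L=\lceil\log_2(256k^2)\rceil=O(1+\Delta)$. Payments of at most $B$ contribute at most $B$. Following~\cite{PSW22}, put a type in class $\ell\in[L]$ if its payment lies in $(2^{\ell-1}B,2^\ell B]$. In each nonempty class choose a type $\vT^\ell$ with the smallest grand-bundle value $X_\ell$, and let $q_\ell$ represent its lottery. Put $\delta_\ell=2^{\ell-2}B/X_\ell\le1/2$. Class $\ell$ contributes at most
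\[2^\ell B\Pr[X\ge X_\ell]\le4B\delta_\ell .\]
For $j\le\ell-2$, the type $\vT^\ell$ prefers its own option to that of $\vT^j$, so
\[x(\vT^\ell)\cdot(q_\ell-q_j)\ge2^{\ell-1}B-2^{\ell-2}B=\delta_\ell X_\ell .\]
Since $0<\|x(\vT^\ell)\|_1\le X_\ell$, Lemma~\ref{lem:caps} applies with $y_\ell=x(\vT^\ell)/\|x(\vT^\ell)\|_1$, separately to the odd and to the even classes. Thus $\sum_\ell\delta_\ell=O\big(L^{(d-1)/(d+1)}\big)$.
\end{proof}

\section{Impossibility Results}\label{sec:LB}

We now match the upper bounds. Sections~\ref{sec:LBadd} and~\ref{sec:LBud} show that the constant $4$ is optimal, and Section~\ref{sec:LBpath} shows that the exponents in Theorem~\ref{thm:few} are optimal.

\subsection{Lower Bound for an Additive Buyer}\label{sec:LBadd}

The buyer below has one of many \emph{phases}. Higher phases have more items of positive value, and the extra items have smaller values. A price that depends on the number of items bought then separates the phases, while item prices earn very little.

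\begin{theorem}\label{thm:LBadd}
For every $\Delta\ge0$ there is an additive buyer whose type is drawn from an MRF of maximum weighted degree at most $\Delta$, such that $\rev\ge(4\Delta-\ln4)\max\{\srev,\brev\}$.
\end{theorem}
\begin{proof}
Let $A=e^{2\Delta}$. We may assume $A>2$, since otherwise the claim is trivial. Fix an integer $m\ge A$ and $\eta\in(0,1)$, and let $u=A/m$ and $N=\lfloor Am\rfloor$. The integer $\kappa$ will tend to infinity, and there are $n=\kappa^2$ items.

\paragraph{The distribution.} Draw a phase $J\in\{0,\dots,N\}$ with $\Pr[J\ge j]=2/U_j$, where
\[
U_j=\begin{cases}ju+2&j\le m,\\ ju+A&j>m.\end{cases}
\]
Given $J=j$, the item values are i.i.d. The value $0$ has weight $n$. For $\ell\in[N]$, the value $a_\ell=u/(\kappa2^\ell)$ has weight $\kappa2^\ell\theta_{j,\ell}$, where
\[
\theta_{j,\ell}=\begin{cases}1&\ell\le j,\\ A^{-2}&j\le m<\ell,\\ A^{-1}&\text{otherwise.}\end{cases}
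\]
Take base weights $w(0)=n$, $w(a_\ell)=\kappa2^\ell$ for $\ell\le m$, and $w(a_\ell)=\kappa2^\ell/A$ for $\ell>m$. In a phase $j\le m$, every weight is its base weight times $1$ or $1/A$. In a phase $j>m$, the factor is $1$ or $A$. By Lemma~\ref{lem:mixture}, the maximum weighted degree is at most $\Delta$.

In phase $j$, the number of items of value $a_\ell$ is binomial with mean at most $\kappa2^\ell$. After division by $\kappa2^\ell$, it converges in $L^2$ to $\theta_{j,\ell}$ as $\kappa\to\infty$. So $X$ converges in $L^2$ to $u\sum_\ell\theta_{j,\ell}$. This limit is at most $U_j$, because $mu=A$ and $Nu\le A^2$.

\paragraph{The simple mechanisms.} All items have the same marginal, so it suffices to consider a common price $a_\ell$. It earns at most $a_\ell\sum_{\ell'\le\ell}\kappa2^{\ell'}\le2u$. Thus $\srev\le2$. For any bundle price $r$,
\[
r\Pr[X\ge r]\le r\Pr[U_J\ge(1-\eta)r]+r\Pr[X-U_J\ge\eta r]\le\frac2{1-\eta}+\frac{\E(X-U_J)^+}{\eta}.
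\]
Thus $\brev\le2/(1-\eta)+o(1)$ as $\kappa\to\infty$.

\paragraph{A better mechanism.} For each $j\in[N]$, offer any set of $s_j=\kappa(2+4+\dots+2^j)$ items at price $(1-\eta)ju$. Consider phase $j$ and any $j'\le j$. The number of items with values $a_1,\dots,a_{j'}$ is $s_{j'}+o(\kappa)$ in probability, and each item is worth at most $u/\kappa$. So the value of the buyer's best $s_{j'}$ items converges in probability to $j'u$, and her utility from that offer converges to $\eta j'u$. With probability tending to $1$, she strictly prefers offer $j$ to all cheaper offers and to buying nothing. Hence
\[
\rev\ge(1-\eta)\E[Ju]-o(1)=(1-\eta)\sum_{j=1}^N\frac{2u}{U_j}-o(1).
\]
As $m\to\infty$, the sum tends to
\[
\int_0^A\frac{2\,dx}{x+2}+\int_A^{A^2}\frac{2\,dx}{x+A}=2\ln\frac{(A+2)(A+1)}4>2(4\Delta-\ln4).
\]
The last inequality is strict, so it suffices to take $m$ large, $\eta$ small, and then $\kappa$ large.
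\end{proof}

\subsection{Lower Bound for a Unit-Demand Buyer}\label{sec:LBud}

For a unit-demand buyer we separate the types with lotteries over nearly disjoint sets. The sets are chosen so that item prices cannot tell one value level from another. The proof is in Appendix~\ref{app:ud}.

\begin{theorem}\label{thm:LBud}
For a unit-demand buyer, $\ratio(\Delta)\ge4\Delta-O(\log\Delta)$ as $\Delta\to\infty$.
\end{theorem}

\subsection{Lower Bound for a Given Number of Items}\label{sec:LBpath}

Our last construction uses only the simplest kind of dependence. In a \emph{Potts model on a path}, each item carries a label from a common finite set, and the label determines $t_i$. The edges are $\{i,i+1\}$. An edge has potential $\Delta/2$ if its two labels agree and $-\Delta/2$ otherwise, so the maximum weighted degree is at most $\Delta$.

\begin{theorem}\label{thm:LBpath}
There is an absolute constant $c>0$ such that, for an additive or unit-demand buyer,
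\[\ratio(n,\Delta)\ge c(1+\Delta)^{\frac{n-1}{n+1}}\qquad\text{for all }n\ge1,\ \Delta\ge0.\]
For an XOS buyer, $\ratio(n,\Delta)\ge c_n(1+\Delta)^{1-2^{1-n}}$, where $c_n>0$ depends only on $n$. Both bounds are attained by Potts models on a path, possibly together with items that always have value $0$.
\end{theorem}

The proof is in Appendix~\ref{app:path}.

\begin{remark}
A deterministic mechanism has at most $2^n-1$ positive prices, so it earns at most $2^n\cdot\brev$~\cite{HN19}. Apply Theorem~\ref{thm:LBpath} with $n=\lceil\sqrt{\log\Delta}\,\rceil$. Then, for an additive buyer, no deterministic mechanism guarantees a ratio better than $\Delta/2^{O(\sqrt{\log\Delta})}$.
\end{remark}

\appendix

\section{Missing Proof from Section~\ref{sec:few}}\label{app:caps}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
We attach a convex body to each $q_\ell$ and show that each translate adds new volume. The body is chosen so that the final constant does not depend on $d$:
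\[
\mathcal K=\Big\{b\in\R^d:\ \sum_i\cosh b_i\le2d\Big\}.
\]
Since $\cosh x\ge1+x^2/2$, each $b\in\mathcal K$ has $\|b\|_1\le\sqrt d\,\|b\|_2\le\sqrt2\,d$. So every $q_\ell+\mathcal K$ lies in the $\ell_1$-ball of radius $3d$, whose volume is $(6d)^d/d!\le(6e)^d$.

Fix $\ell$, and write $y=y_\ell$ and $s=s_\ell=\sqrt{\delta_\ell}/10$. Choose $\lambda>0$ with $\sum_i\sqrt{1+\lambda^2y_i^2}=2d$, and define $b$ by $\sinh b_i=\lambda y_i$. Then $\sum_i\cosh b_i=2d$. Also $2d\le\sum_i(1+\lambda y_i)$, so $\lambda\ge d$. The gradient of $\sum_i\cosh b_i$ at $b$ is $\lambda y$, so by convexity $b$ maximizes $y\cdot b$ over $\mathcal K$. Let
\[
\Xi=\big\{\xi'-9s^2(1,\dots,1):\ \xi'\in[-s,s]^d,\ |y\cdot\xi'|\le s^2\big\}.
\]
For uniform $\xi'\in[-s,s]^d$, the variable $y\cdot\xi'$ has a symmetric log-concave density supported on $[-s,s]$. It therefore lies in $[-s^2,s^2]$ with probability at least $s$. Hence $\operatorname{vol}(\Xi)\ge2^ds^{d+1}$.

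Every $\xi\in\Xi$ satisfies $\|\xi\|_\infty\le2s\le1/5$ and $-10s^2\le y\cdot\xi\le-8s^2$. By Taylor's theorem, $\cosh(b_i+\xi_i)\le\cosh b_i+\xi_i\sinh b_i+\xi_i^2\cosh b_i$. Summing over $i$,
\[
\sum_i\cosh(b_i+\xi_i)\le2d-8\lambda s^2+8ds^2\le2d .
\]
Thus $P_\ell=q_\ell+b+\Xi$ is contained in $q_\ell+\mathcal K$. For $j<\ell$ and $x\in P_\ell$,
\[
y\cdot x\ge y\cdot q_j+\delta_\ell+y\cdot b-10s^2>y\cdot q_j+y\cdot b,
\]
so $P_\ell$ misses $q_j+\mathcal K$. The sets $P_\ell$ are therefore disjoint, and $\sum_\ell s_\ell^{d+1}\le(3e)^d\le9^{d+1}$. By H\"older's inequality,
\[
\sum_\ell\delta_\ell=100\sum_\ell s_\ell^2\le100\,L^{\frac{d-1}{d+1}}\Big(\sum_\ell s_\ell^{d+1}\Big)^{\frac2{d+1}}\le8100\,L^{\frac{d-1}{d+1}}.\qedhere
\]
\end{proof}

\section{Missing Proof from Section~\ref{sec:LBud}}\label{app:ud}

\begin{proof}[Proof of Theorem~\ref{thm:LBud}]
Let $\Delta$ be large, and set $r=\lceil\Delta\rceil$, $\eta=1/r$, $A=e^{2\Delta}$ and $Q=r^8$. Let $a_j=(1+\eta)^{j-1}$ for $j\in[m]$, where $m=O(r^2)$ is the largest integer with $a_m\le(A/Q)^2$. Draw a level $J\in[m]$ with $\Pr[J\ge j]=1/a_j$. Since $m\eta\ge\ln(1+\eta)^m>4\Delta-2\ln Q$,
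\[
\E a_J=1+\frac{(m-1)\eta}{1+\eta}\ge4\Delta-O(\log\Delta),\qquad\text{and}\qquad\E a_J=O(r).
\]

\paragraph{The sets.} There are $n=2r^4$ items, in $r^2$ groups of size $2r^2$. A \emph{transversal} contains one item from each group. For each $j\in[m]$, draw a family $F_j$ of $N=2r^8$ independent uniform transversals. With positive probability both of the following hold, and we fix such families.
\begin{enumerate}
\item[(i)] For all $j$ and all $I\subseteq[n]$, the fraction of $F_j$ that meets $I$ is within $r^{-2}$ of the probability that a uniform transversal meets $I$.
\item[(ii)] Any two of the $mN$ transversals share fewer than $r$ items.
\end{enumerate}
Indeed, by Hoeffding's inequality, (i) fails with probability at most $m2^n\cdot2e^{-2n}=o(1)$. Property (ii) fails with probability at most $(mN)^2\binom{r^2}{r}(2r^2)^{-r}\le(mN)^22^{-r}=o(1)$.

\paragraph{The distribution.} Draw $J$, and then draw $S$ uniformly from $F_J$. The \emph{planted value} of item $i$ is $a_J$ if $i\in S$ and $0$ otherwise. Take base weights $w(0)=1$ and $w(a_\ell)=a_\ell^{-1/2}$. Given $(J,S)$, draw the items independently, using the base weights but multiplying the weight of the planted value by $A$. By Lemma~\ref{lem:mixture}, the maximum weighted degree is at most $\Delta$.

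Condition on $(J,S)$. The planted value has weight at least $Aa_J^{-1/2}\ge Q$, and the other values have total weight at most $m$. So an item deviates from its planted value with probability at most $m/Q$. Moreover,
\[
\E[t_i\ind_{i\text{ deviates}}]\le\frac{m\,a_m^{1/2}}{A\,a_J^{-1/2}}\le\frac{m\,a_J}{Q}.
\]
Let $\mathcal E$ be the event that some item deviates. Given $(J,S)$, it has probability at most $nm/Q=O(r^{-2})$. Overall, $\E[X\ind_{\mathcal E}]\le2nm\,\E a_J/Q=O(1/r)$.

\paragraph{The simple mechanisms.} Fix item prices, and let $P_S$ be the lowest price in $S$. The planted type pays at most
\[P_S\ind_{P_S\le a_J}=\int_0^{a_J}\ind_{x<P_S\le a_J}\,dx .\]
The event $\{P_S\le x\}$ says that $S$ meets the set of items priced at most $x$. By (i), replacing $S$ with a uniform transversal independent of $J$ changes the expectation of this integral by at most $2r^{-2}\E a_J=O(1/r)$. After the replacement the expectation is at most $1$, since $x\Pr[a_J\ge x]\le1$ for all $x$. Adding the contribution of $\mathcal E$ gives $\srev\le1+O(1/r)$. For a unit-demand buyer, $\brev\le\srev$.

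\paragraph{A better mechanism.} For every $j$ and $S\in F_j$, offer a uniformly random item of $S$ at price $(1-2\eta)a_j$. The planted type $(j,S)$ gets utility $2\eta a_j$ from its own lottery. By (ii), it values every other lottery below $\eta a_j$. Therefore
\[
\rev\ge\big(1-O(r^{-2})\big)(1-2\eta)\,\E a_J\ge4\Delta-O(\log\Delta).\qedhere
\]
\end{proof}

\section{Missing Proof from Section~\ref{sec:LBpath}}\label{app:path}

We build many levels of types, each with a lottery that it prefers by a margin to all lotteries of lower levels. For the unit-demand case, the levels must also look alike to item prices.

Fix $d\ge2$. Let $(z,s)$ be uniform on $[\frac12,1]^{d-1}\times[1,2]$, and let $\mu$ be the law of $\omega=s\cdot(z,1)\in[\frac12,2]^d$. For $p\in\R^d_{\ge0}$ define
\[
R_i(p)=\{\omega:\ \omega_i-p_i\ge0\ \text{ and }\ \omega_i-p_i\ge\omega_j-p_j\text{ for all }j\}.
\]
Call a finite set of pairs $(z,s)$ \emph{representative} if, for all $i$ and $p$, the fraction of its points with $\omega\in R_i(p)$ is at most $\mu(R_i(p))+1/d$.

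\begin{lemma}\label{lem:levels}
For all $d\ge2$ and $m\ge1$ there are $N=O(d^4)$, a number $\delta\in(0,\frac12)$ with $\delta=\Omega(m^{-2/(d+1)})$, heights $h_1,\dots,h_m\in[\frac12,1]$, and representative sets $F_1,\dots,F_m$ of size $N$, with the following property. For each $\ell$, at least half of the points $(z,s)\in F_\ell$ are \emph{good}, meaning that
\[
h_\ell-h_j+\frac{\|z-z'\|_2^2}{2(d-1)}\ge\delta\qquad\text{for all }j<\ell\text{ and }(z',s')\in F_j .
\]
The implied constants are absolute.
\end{lemma}
\begin{proof}
For fixed $i$, the region $R_i(p)$ is an intersection of $d$ halfspaces with fixed normals. So these regions cut out at most $d(N+1)^d$ subsets of any $N$ points. The Vapnik--Chervonenkis inequality~\cite[Theorem~12.5]{DGL96} bounds the probability that some empirical frequency in a sample of size $N$ is off by more than $\varepsilon$ by $8e^{-N\varepsilon^2/32}$ times this number of subsets. Take $\varepsilon=1/d$ and $N=C_0d^4$ for a large absolute integer $C_0$. Then an i.i.d.\ sample is representative with probability greater than $1/2$.

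Set $\delta=(Nm)^{-2/(d+1)}/140$. This is $\Omega(m^{-2/(d+1)})$, because $N^{2/(d+1)}$ is bounded. We use the heights $\frac12,\frac12+\delta,\dots$ in $[\frac12,1]$ in increasing order, each for several consecutive levels. A point can then fail to be good only by lying within distance $\sqrt{2\delta(d-1)}$ of a point of an earlier level of the same height.

A ball of this radius in $\R^{d-1}$ has volume at most $(4\pi e\delta)^{(d-1)/2}$. It thus covers at most a fraction $(140\delta)^{(d-1)/2}$ of $[\frac12,1]^{d-1}$. Suppose the current height has been used $g$ times, where $gN(140\delta)^{(d-1)/2}\le1/4$. By Markov's inequality, at least half of a fresh sample is good with probability at least $1/2$. So with positive probability the sample is also representative, and we take it as the next level.

Each height therefore serves at least $(140\delta)^{-(d-1)/2}/(4N)$ levels. There are at least $1/(2\delta)$ heights, which gives at least $(140\delta)^{-(d+1)/2}/N=m$ levels.
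\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LBpath}]
The ratio is always at least $1$. So we may assume that $n\ge2$ and that $\Delta$ exceeds a large constant, which depends on $n$ only in the XOS case. In the additive and unit-demand cases we may also assume $n\le\Delta$. Otherwise use $\lfloor\Delta\rfloor$ items and make the rest worthless; this costs a constant factor, since $\Delta^{2/(\lfloor\Delta\rfloor+1)}=O(1)$.

Let $d=n$ in these two cases and $d=2^n-1$ in the XOS case. Apply Lemma~\ref{lem:levels} with $m=\lfloor\Delta/2\rfloor$. A \emph{label} is a triple $a=(\ell,z,s)$ with $(z,s)\in F_\ell$, and $\ell$ is its level. Define
\[
y_a=s\Big(\frac z{d-1},\,1\Big),\qquad q_a=\Big(z,\ h_\ell-\frac{\|z\|_2^2}{2(d-1)}\Big)\in[0,1]^d .
\]
For another label $b=(j,z',s')$, direct computation gives
\begin{equation}\label{eq:gap}
y_a\cdot(q_a-q_b)=s\Big(h_\ell-h_j+\frac{\|z-z'\|_2^2}{2(d-1)}\Big),\qquad y_a\cdot q_a\ge\frac12 .
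\end{equation}

\paragraph{Types and lotteries.} We assign to each label $a$ a type $\vT^a$ and a lottery so that
\begin{equation}\label{eq:value}
\text{the value of lottery $b$ to the type $\vT^a$ is }\ 4^\ell(\gamma\,y_a\cdot q_b+c_a),
\end{equation}
where $\gamma>0$ and $c_a\ge0$.
\begin{itemize}
\item \emph{Additive.} Let $\vT^a=4^\ell y_a$. Lottery $b$ allocates item $i$ with probability $q_{b,i}$. Here $\gamma=1$ and $c_a=0$.
\item \emph{Unit-demand.} Let $\vT^a=4^\ell s(z,1)$. Lottery $b$ allocates at most one item: item $i<n$ with probability $q_{b,i}/(2(n-1))$, and item $n$ with probability $q_{b,n}/2$. Here $\gamma=1/2$ and $c_a=0$.
\item \emph{XOS.} Index the $d$ coordinates by the nonempty sets $S\subseteq[n]$. Given $x\in\R_{>0}^d$, use one clause for each nonempty $I\subseteq[n]$, with $t_i^{(I)}=\ind_{i\in I}\,x_I/|I|$. The value of $S$ is then $\max_Ix_I|S\cap I|/|I|$. At $x^\circ=(\sqrt{|I|})_I$ this maximum is attained only at $I=S$. So the value of every $S$ is $x_S$ whenever $x$ is a positive multiple of a vector close enough to $x^\circ$.

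Choose $\varepsilon=\varepsilon(n)>0$ so small that this holds for $x=\Lambda y:=(\sum_Sy_S)\,x^\circ+\varepsilon y$ and all nonzero $y\ge0$. The linear map $\Lambda$ is invertible, with eigenvalues $\varepsilon$ and $\varepsilon+\|x^\circ\|_1$. Let $\vT^a$ be the type given by $x=4^\ell\Lambda y_a$. Lottery $b$ allocates the nonempty sets with probabilities $\frac1{2d}(1,\dots,1)+\gamma(\Lambda^{-1})^{\top}q_b$. Here $\gamma=\gamma(n)>0$ is small enough that these numbers lie in $[0,1/d]$ for every $q_b\in[0,1]^d$. Then~\eqref{eq:value} holds with $c_a=\|\Lambda y_a\|_1/(2d)$.
\end{itemize}
In each case, the value of a single item is $4^\ell s$ times a positive function of $z$. Every sample in Lemma~\ref{lem:levels} was chosen from an event of positive probability, so we may assume that $t_i^a\ne t_i^b$ for all $i$ and all $a\ne b$. Labels can thus be identified with the elements of $T_i$.

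If all items carry labels of level at most $\ell$, then $X\le C_14^\ell$. Here $C_1=4$ in the first two cases, and $C_1$ depends only on $n$ in the third.

\paragraph{The MRF.} Let $\pi_\ell\propto4^{-\ell}$ be a distribution on $[m]$, and let $J\sim\pi$. Then $\pi_\ell\ge3\cdot4^{-\ell}$, and $x\Pr[4^J\ge x]\le4$ for all $x$. Take the Potts model on a path in which item $1$ has node potential $\ln(\pi_\ell/N)$ on each label of level $\ell$, and all other node potentials vanish.

The labels form a Markov chain. The first is a uniform label $a$ of level $J$. Each later one differs from its predecessor with probability at most $mNe^{-\Delta}$. Let $\mathcal E$ be the event that the labels are not all equal. Outside $\mathcal E$ we have $\vT=\vT^a$. For large $\Delta$,
\[
\Pr[\mathcal E\mid a]\le nmNe^{-\Delta}\le\frac12,\qquad\E[X\ind_{\mathcal E}]\le nmNe^{-\Delta}\cdot C_12^\Delta\le1 .
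\]

\paragraph{A good mechanism.} Offer each lottery of level $\ell$ at price $\gamma\delta4^\ell/2$. By~\eqref{eq:gap} and~\eqref{eq:value}, a type $\vT^a$ with a good label strictly prefers its own lottery to all lotteries of lower levels and to buying nothing. Hence
\[
\rev\ge\frac12\cdot\frac12\sum_{\ell=1}^m\pi_\ell\,\frac{\gamma\delta4^\ell}2\ge\frac38\gamma\delta m=\Omega\big(\gamma\,\Delta^{\frac{d-1}{d+1}}\big).
\]

\paragraph{The simple mechanisms.} The event $\mathcal E$ contributes at most $1$ to any revenue, so it suffices to bound the revenue from $\vT^a$. Since $X\le C_14^J$ for this type, $\brev\le4C_1+1$. In the XOS case, item prices create at most $2^n-1$ positive bundle prices, so $\srev\le2^n\brev=O_n(1)$. In the additive case, $t_i^a\le2\cdot4^J/(n-1)$ for $i<n$ and $t_n^a\le2\cdot4^J$, so $\srev\le17$.

In the unit-demand case, fix prices $p$. A type $4^\ell\omega$ buys item $i$ only if $\omega\in R_i(4^{-\ell}p)$, which requires $p_i\le2\cdot4^\ell$. The sets $F_\ell$ are representative, so the revenue from $\vT^a$ is at most
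\[
\sum_\ell\pi_\ell\sum_ip_i\,\mu\big(R_i(4^{-\ell}p)\big)+\frac1n\sum_ip_i\Pr[2\cdot4^J\ge p_i].
\]
The second term is at most $8$. Ties have $\mu$-measure zero, so the first term is the revenue from the type $4^J\omega$, where $\omega\sim\mu$ is independent of $J$. For fixed $\omega$, this buyer acts like a single-item buyer of value $2\cdot4^J$ who faces the menu $\{(\omega_i/2,\,p_i)\}_i$. By Myerson's theorem, the first term is also at most $8$. Hence $\srev\le17$.

Finally, $\frac{d-1}{d+1}$ equals $\frac{n-1}{n+1}$ for $d=n$ and $1-2^{1-n}$ for $d=2^n-1$.
\end{proof}

\end{document}
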